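\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathop{\mathbb E}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\PP}{\mathfrak P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\bC}{\mathbf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
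\DeclareMathOperator{\cores}{cor}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remm}{Remark}

\begin{document}

\title{Counting abelian number fields with central extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a number field and let $G$ be a finite central extension of an abelian group $A$. We give an asymptotic expansion, to every order, for the number of $A$-extensions of $k$ of bounded discriminant that embed in a $G$-extension. A zero-free half-plane for Hecke $L$-functions gives a power-saving error term. For biquadratic fields with quaternionic or dihedral extensions, where Gaudet and Wong found the leading term, we reduce their error term and compute the secondary terms that it concealed.
\end{abstract}

\maketitle

\section{Introduction}

Gaudet and Wong \cite{GW} counted the biquadratic fields that embed in a quaternionic or a dihedral extension of $\Q$. This paper solves the same counting problem for every central extension of an abelian group, over every number field, with a complete asymptotic expansion. We begin by setting up the problem, and then give the results, the plan of the proof and the earlier work. An appendix applies the results to lifts of projective Galois representations.

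\subsection{From biquadratic fields to central extension problems}
Let $G$ be the quaternion group $Q_8$ or the dihedral group $D_4$ of order $8$. Write $B^+(X;G)$ and $B^-(X;G)$ for the numbers of real and of complex biquadratic fields of discriminant at most $X$ that lie in a Galois extension of $\Q$ with group $G$. The main theorem of \cite{GW} is
\begin{equation}\label{gw}
B^\pm(X;G)=C^\pm(G)\sqrt X(\log X)^{1/2}+O\big(\sqrt X(\log X)^{1/4}\big),
\end{equation}
with explicit constants. They are positive except that $B^-(X;Q_8)=0$.

Now let $k$ be any number field, $G$ any finite group, and $Z$ a central subgroup such that $A=G/Z$ is abelian and nontrivial. We say that an $A$-extension $K/k$ \emph{admits a $G$-extension} if there are a Galois extension $M/k$ containing $K$ and an isomorphism $\Gal(M/k)\cong G$ carrying $\Gal(M/K)$ onto $Z$. Writing $|\mathfrak a|$ for the absolute norm of an ideal, put
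\[
B_k(X;G):=\#\{A\text{-extensions }K/k\text{ with }|\disc(K/k)|\le X\text{ that admit a $G$-extension}\}.
\]

Let $n$ be the exponent of $G$, let $\ell$ be the least prime factor of $|A|$, and put
\[
a:=\frac{\ell}{(\ell-1)|A|}.
\]
Call a triple $(f,g,u)\in A\times A\times(\ZZ/n\ZZ)^\times$ \emph{liftable} if $f$ and $g$ have preimages in $G$ with $\tilde f\tilde g\tilde f^{-1}=\tilde g^u$. For a subgroup $H$ of $A\times(\ZZ/n\ZZ)^\times$ put
\begin{equation}\label{bH}
b(H):=\frac1{|H|}\#\{(f,g,u)\text{ liftable}:\ (f,u)\in H,\ (g,1)\in H,\ g\text{ has order }\ell\}.
\end{equation}
Let $\Gamma_k$ be the absolute Galois group of $k$. For $\ph:\Gamma_k\to A$, let $H(\ph)$ be the image of the pair formed by $\ph$ and the cyclotomic character modulo $n$. Finally, let $b$ be the largest value of $b(H(\ph))$ among the $\ph$ induced by surjections $\Gamma_k\to G$. We will see that $b$ is a positive rational number.

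\subsection{Main results}

\begin{thm}\label{thm:main}
For all $k$, $G$ and $Z$ as above there are complex numbers $z_1,\dots,z_r$ and $c_{ij}$, with
\[
z_1=b,\qquad c_{10}>0,\qquad \Re z_i<b\quad(i>1),
\]
such that for every integer $J\ge0$,
\[
B_k(X;G)=X^a\sum_{i=1}^r\sum_{j=0}^Jc_{ij}(\log X)^{z_i-j-1}+O_J\big(X^a(\log X)^{b-J-2}\big).
\]
In particular $B_k(X;G)\sim c_{10}X^a(\log X)^{b-1}$.
\end{thm}

The theorem is unconditional. It includes the special case of the Grunwald--Wang theorem, in which local solvability everywhere is not enough to guarantee a global solution.

To save a power of $X$ we replace the expansion by an integral. For $\frac12\le\theta<1$, let $\mathrm Z(\theta)$ be the statement that no Hecke $L$-function of finite order, over any number field, vanishes in $\Re s>\theta$.

\begin{thm}\label{thm:power}
Assume $\mathrm Z(\theta)$ for some $\theta<1$. Let $\Xi(s)=\sum_K|\disc(K/k)|^{-s}$, summed over the $A$-extensions that admit a $G$-extension. There is $\delta_0>0$ such that $\Xi(s)=\sum_i(s-a)^{-z_i}\Xi_i(s)$ with every $\Xi_i$ holomorphic in $\Re s>a-\delta_0$, and such that for $0<\delta<\delta_0$,
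\begin{equation}\label{loop}
B_k(X;G)=\frac1{2\pi i}\int_{|s-a|=\delta}\Xi(s)X^s\frac{ds}s+O(X^{a-\delta}).
\end{equation}
Here $\arg(s-a)$ runs from $-\pi$ to $\pi$.
\end{thm}

In the setting of \eqref{gw} we can be explicit. With $\chi_4$ the nontrivial character modulo $4$, put
\begin{gather*}
\Pi_1=\prod_{p>2}\Big(1-\frac1p\Big)^{3/2}\Big(1+\frac3{2p}\Big),\qquad
\Pi_2=\prod_{p>2}\Big(1-\frac1p\Big)\Big(1+\frac{2+\chi_4(p)}{2p}\Big),\\
\Pi_3=\prod_{p>2}\Big(1-\frac1p\Big)^{3/4}\Big(1+\frac{3+3\chi_4(p)}{4p}\Big).
\end{gather*}

\begin{thm}\label{thm:biquad}
For $G=Q_8$ or $D_4$, the quotient $B^\pm(X;G)/\sqrt X$ has a complete asymptotic expansion in descending powers of $(\log X)^{1/4}$. It begins
\begin{align*}
\frac{B^+(X;Q_8)}{\sqrt X}&=\frac{25\,\Pi_1}{384\sqrt\pi}(\log X)^{1/2}+O\big((\log X)^{-1/2}\big),\\
\frac{B^+(X;D_4)}{\sqrt X}&=\frac{33\,\Pi_1}{128\sqrt\pi}(\log X)^{1/2}-\frac{25\,\Pi_2}{64}+\frac{19\,\Pi_3\,(\log X)^{-1/4}}{48\sqrt2\,\Gamma(3/4)}+O\big((\log X)^{-1/2}\big),\\
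\frac{B^-(X;D_4)}{\sqrt X}&=\frac{33\,\Pi_1}{64\sqrt\pi}(\log X)^{1/2}+\frac5{4\pi^2}-\frac{25\,\Pi_2}{64}+O\big((\log X)^{-1/2}\big).
\end{align*}
Both constant terms are negative, so for $D_4$ the true order of the error in \eqref{gw} is $\sqrt X$. If moreover no Dirichlet $L$-function vanishes in $\Re s>\theta$, where $\frac12\le\theta<1$, then \eqref{loop} holds for $B^\pm(X;G)$ and its Dirichlet series, with $a=\frac12$ and $\delta_0=(1-\theta)/4$.
\end{thm}

The hypotheses on zeros are theorems of recent preprints. OpenAI \cite{OAI} obtains $\theta=7/8$ for Dirichlet $L$-functions, which gives the error term $O(X^{15/32+\eps})$ in Theorem~\ref{thm:biquad}. Cureton and Thorner \cite{CT} obtain $\mathrm Z(31/32)$; see also Liu \cite{Liu}. The Riemann hypothesis for Dirichlet $L$-functions, announced by Alp\"oge \cite{Alp}, gives $O(X^{3/8+\eps})$. We have not checked these works, so we keep the hypothesis visible. Only the power savings depend on it.

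\begin{remm}
The maximum in the definition of $b$ is needed. Let $k=\Q$ and $G=(C_4\times C_4)\rtimes C_2$, with $C_2$ acting by inversion, and let $A=C_2^3$. Fields not containing $i$ have $b(H)=3\cdot\frac12+4\cdot\frac14=\frac52$, while the $G$-extension $\Q(i,\sqrt[4]3,\sqrt[4]5)$ gives $b(H)=3$. By Section~\ref{sec:eval}, almost all triquadratic fields that admit a $G$-extension therefore contain $i$. This is the mechanism of Kl\"uners' counterexample \cite{Kl} to Malle's conjecture.
\end{remm}

\begin{remm}
Let $k=\Q$, let $\ell$ be odd, and let $G$ be the non-abelian group of order $\ell^3$ and exponent $\ell$. Then $b=1+1/\ell$, whereas the count of all $C_\ell\times C_\ell$-fields has $b=\ell+1$. So the fields that admit a $G$-extension have density zero. This corrects the side remark \cite[Remark~1]{GW} that all of them do.
\end{remm}

We do not treat non-central kernels or non-abelian quotients. We give no closed formula for $c_{10}$ in general, and we do not know whether the exponent $3/8$ can be lowered.

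\subsection{Outline of the paper}
Section~\ref{sec:param} builds abelian extensions one ramified prime at a time. Section~\ref{sec:cond} detects solvability by global duality, and Section~\ref{sec:char} turns the resulting characteristic function into a product of power residue symbols. In Section~\ref{sec:average} we separate the primes that occur in an oscillating symbol from those that do not. The latter give an Euler product. Section~\ref{sec:linked} shows that the former give a Dirichlet series whose partial sums save every power of the logarithm. Keeping this series as a factor is what yields a complete expansion. Theorems~\ref{thm:main} and~\ref{thm:power} are proved in Section~\ref{sec:eval}, and Theorem~\ref{thm:biquad} in Section~\ref{sec:biquad}. Two lemmas on sums over primes are deferred to Section~\ref{sec:lemmas}.

\subsection{Remarks on the literature}
For $Z=1$ the leading term is due to Wright \cite{Wr}. Before \cite{GW}, Fouvry, Luca, Pappalardi and Shparlinski \cite{FLPS} treated $Q_8$ and $D_4$ with a different ordering, and Rome \cite{Ro} counted the biquadratic fields that fail the Hasse norm principle. Both follow Friedlander and Iwaniec \cite{FI}.

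The closest result for general $A$ is that of Koymans and Rome \cite{KR}. They count the $A$-extensions of $\Q$ whose norm one torus satisfies weak approximation, which is also a condition on the Frobenius at every ramified prime. They prove an equidistribution theorem for these Frobenius elements, and obtain the leading term with a saving of some positive power of $\log X$. Our problem is also an analogue of Serre's problem on specializations of Brauer classes \cite{Se}; see Loughran and Santens \cite{LS} for central extensions viewed as Brauer classes.

Linked variables were introduced by Heath-Brown \cite{HB} and developed by Fouvry and Kl\"uners \cite{FK}. Higher power residue symbols are handled in this way in \cite{KR,KPSS}. Our parameterization is in the style of Koymans and Pagano \cite{KP}. The use of high moments in Lemma~\ref{lem:bad} is a classical large sieve device.

\section{Parameterizing the abelian fields}\label{sec:param}

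We work in $\bar k\subset\CC$ and write $A$ and $Z$ additively. For a number field $L$, class field theory identifies continuous homomorphisms from $\Gamma_L$ to a finite abelian group with those from the id\`ele class group $\bC_L$. Let $S$ be a finite set of places of $k$ containing those that divide $n\infty$. For $L\supset k$ let $\OO_{L,S}$ be the ring of $S$-integers and $L_S^\times=\prod_{w\mid S}L_w^\times$. We call $S$ \emph{large for $L$} if $\OO_{L,S}$ is principal. In that case
\begin{equation}\label{ideles}
\bC_L=\Big(L_S^\times\times\prod_{w\nmid S}\OO_w^\times\Big)\Big/\OO_{L,S}^\times .
\end{equation}

\begin{lem}\label{lem:chi}
Let $m\mid n$, let $L\supset k(\mu_m)$, and let $S$ be large for $L$. For each prime $\PP\nmid S$ of $L$ one can choose a character $\chi_\PP:\bC_L\to\mu_m$ that is unramified outside $S$ and $\PP$, equals the power residue symbol $(\cdot/\PP)_m$ on $\OO_\PP^\times$, and has restriction to $L_S^\times$ depending only on the restriction of $(\cdot/\PP)_m$ to $\OO_{L,S}^\times$.
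\end{lem}

\begin{proof}
If an $S$-unit $u$ is an $m$-th power in $L_S^\times$, then $L(u^{1/m})/L$ is abelian, unramified and split above $S$, hence trivial. So $\OO_{L,S}^\times$ injects into $L_S^\times$ modulo $m$-th powers, and each homomorphism $\OO_{L,S}^\times\to\mu_m$ extends to $L_S^\times$. Fix one extension of each, apply this to $(\cdot/\PP)_m^{-1}$, and use \eqref{ideles}.
\end{proof}

Assume that $S$ is large for every $k(\mu_m)$ with $m\mid n$. A \emph{datum} is a pair $d=(\p,\chi)$ with $\p\notin S$ and $\chi:\OO_\p^\times\to A$ a nonzero homomorphism. Its \emph{group} $C_d$ is the image of $\chi$, which is cyclic of some order $m$ dividing $|\p|-1$. We have $\chi=\gamma\circ(\cdot/\PP)_m$ for a prime $\PP\mid\p$ of $k(\mu_m)$ and an isomorphism $\gamma:\mu_m\to C_d$. Restricting $\gamma\chi_\PP$ to $\bC_k$ shows that $-\chi|_{\OO_{k,S}^\times}$ extends to a homomorphism $k_S^\times\to C_d$. Fix such an extension depending only on $C_d$ and $\chi|_{\OO_{k,S}^\times}$. By \eqref{ideles} we obtain $\ph_d:\bC_k\to C_d$, unramified outside $S$ and $\p$, and equal to $\chi$ on $\OO_\p^\times$.

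Every $\ph:\Gamma_k\to A$ is now uniquely of the form
\begin{equation}\label{param}
\ph=\ph_0+\sum_d\ph_d,
\end{equation}
where $\ph_0$ is one of the finitely many homomorphisms unramified outside $S$, and $d$ runs over a finite set of data at distinct primes. With $I=\sum_dC_d$ we have
\begin{equation}\label{Hphi}
H(\ph)=H(\ph_0)\cdot(I\times1),
\end{equation}
since inertia outside $S$ generates $I\times1$ and $\ph\equiv\ph_0\pmod I$.

Define $h(\ph)=\prod_\lambda|\mathrm{cond}(\lambda\ph)|^a$, where $\lambda$ runs over the characters of $A$. If $\ph$ is surjective and cuts out $K$, then $h(\ph)=|\disc(K/k)|^a$. We have
\[
h(\ph)=h_S(\ph)\prod_dh(d),\qquad h(d)=|\p|^{\kappa},\qquad \kappa=\frac{1-1/|C_d|}{1-1/\ell}\ge1,
\]
where $h_S(\ph)$ depends only on $\ph|_{k_S^\times}$. We call $d$ \emph{minimal} if $\kappa=1$, that is, if $|C_d|=\ell$.

\section{Local and global conditions for $G$-extensions}\label{sec:cond}

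Let $\ob(\ph)\in H^2(k,Z)$ be the pullback by $\ph$ of the class of $G$ in $H^2(A,Z)$. It vanishes exactly when $\ph$ lifts to a homomorphism $\tilde\ph:\Gamma_k\to G$. By Section~\ref{sec:param} with $Z$ in place of $A$, there is a homomorphism $\Gamma_k\to Z$ whose inertia groups at some primes unramified in $\tilde\ph$ generate $Z$. Twisting by it gives a lift whose image contains $Z$. Hence \emph{$K$ admits a $G$-extension if and only if $\ob(\ph)=0$ for some surjection $\ph$ cutting out $K$.}

The commutator in $G$ gives an alternating pairing $[\ ,\ ]:A\times A\to Z$, and we take cup products with respect to it. Multiplying set-theoretic lifts of $\ph$ and $\ph'$ and taking the coboundary gives
\begin{equation}\label{quadratic}
\ob(\ph+\ph')=\ob(\ph)+\ob(\ph')+\ph\cup\ph'.
\end{equation}
In particular this cup product is symmetric.

Let $\p\nmid n$ be finite, and suppose that $\ph$ sends a Frobenius to $f$ and a generator of tame inertia to $g$. The presentation of the tame Galois group shows that
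\begin{equation}\label{tame}
\ob(\ph)_\p=0\iff(f,g,|\p|)\text{ is liftable}.
\end{equation}
This holds whenever $\ph$ is unramified at $\p$. The cup product of two unramified homomorphisms also vanishes at $\p$.

For $\alpha\in H^2(L,Z)$ and $\xi\in\Hom(Z,\bC_L)$ put $\langle\alpha,\xi\rangle_L=\exp(2\pi i\,\mathrm{inv}_L\,\xi_*\alpha)$, using the invariant map of the id\`ele class formation. Define $\langle\alpha,\zeta\rangle_w$ for $\zeta\in\Hom(Z,L_w^\times)$ in the same way. We omit the subscript $k$. We use the following standard facts \cite[I, \S\S1, 2, 4]{Mi}; the first is Theorem~I.4.6(b) there.
\begin{itemize}
\item[(D1)] If $\langle\alpha,\xi\rangle_L=1$ for all $\xi$, then $\alpha=0$. The same holds locally at finite places.
\item[(D2)] $\langle\cores_{L/k}\alpha,\xi\rangle=\langle\alpha,\xi\rangle_L$ for $\xi\in\Hom(Z,\bC_k)$.
\item[(D3)] If $\xi$ is given by homomorphisms $\zeta_w:Z\to L_w^\times$, then $\langle\alpha,\xi\rangle_L=\prod_w\langle\alpha,\zeta_w\rangle_w$.
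\item[(D4)] If $\alpha$ is the image of $\chi\in H^1(k,\Q/\ZZ)=H^2(k,\ZZ)$ under the map $1\mapsto z_0\in Z$, then $\langle\alpha,\xi\rangle=\exp\big(2\pi i\chi(\xi(z_0))\big)$.
\end{itemize}

\begin{lem}\label{lem:local}
Let $w\nmid n$ be finite, let $\ph:\Gamma_{L_w}\to A$ map inertia onto $C$, let $\zeta\in\Hom(Z,L_w^\times)$, and let $I\le A$. Then $\langle\nu\cup\ph,\zeta\rangle_w=1$ for all unramified $\nu:\Gamma_{L_w}\to I$ if and only if $\zeta$ is trivial on $[I,C]$.
\end{lem}

\begin{proof}
Write $\nu=\chi g$ with $g\in I$ and $\chi\in H^1(L_w,\ZZ/n\ZZ)$ unramified. The symbol is the Tate pairing of $\chi$ with $\zeta\circ[g,\ph]\in H^1(L_w,\mu_n)$. The unramified subgroups are exact annihilators of each other, and $\zeta\circ[g,\ph]$ is unramified exactly when $\zeta$ is trivial on $[g,C]$.
\end{proof}

Write $Z=\Lambda/\Lambda_0$ with $\Lambda$ free abelian of finite rank, so that $\Ext(Z,k^\times)$ is a quotient of $\Hom(\Lambda_0,k^\times)$. By the Grunwald--Wang theorem \cite[\S9.1]{NSW}, only finitely many of its elements vanish in every $\Ext(Z,k_v^\times)$. Let $\mathcal Y\subset\Hom(\Lambda_0,k^\times)$ be a set of representatives for them, containing $1$. For $y\in\mathcal Y$ and a field $k'\supset k$ put
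\[
T_y(k')=\{\tau\in\Hom(\Lambda,k'^\times):\ \tau|_{\Lambda_0}=y\}.
\]
Each $T_y(k_v)$ is a coset of the finite group $\Hom(Z,k_v^\times)$. An element $(\xi_v)$ of $\prod_vT_y(k_v)$ maps $\Lambda$ to id\`eles and $\Lambda_0$ to principal id\`eles, so it defines $\xi\in\Hom(Z,\bC_k)$.

\begin{lem}\label{lem:detect}
Choose $y\in\mathcal Y$ uniformly, and then choose the $\xi_v\in T_y(k_v)$ uniformly and independently. For $\alpha\in H^2(k,Z)$, the expectation of $\langle\alpha,\xi\rangle$ is $1$ if $\alpha=0$, and $0$ otherwise. For fixed $y$, the value $\langle\alpha,\xi\rangle$ depends only on the $\xi_v$ with $\alpha_v\ne0$.
\end{lem}

\begin{proof}
The last statement follows from (D3). By the exact sequence
\[
\prod_v\Hom(Z,k_v^\times)\to\Hom(Z,\bC_k)\to\Ext(Z,k^\times)\to\Ext(Z,\mathbb A_k^\times),
\]
the sets $\prod_vT_y(k_v)$ map onto the distinct cosets of the image of the first map, and all cosets occur. So $\xi$ is uniformly distributed in $\Hom(Z,\bC_k)$. Now apply (D1) and orthogonality.
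\end{proof}

\section{Characteristic functions for $G$-extensions}\label{sec:char}

\subsection{Labelled primes}
Let $L^*$ be the finite Galois extension of $k$ generated by $\mu_n$ and the values of all $\tau\in T_y(\bar k)$, $y\in\mathcal Y$. Enlarge $S$ so that it is large for every field between $k$ and $L^*$, contains the primes of norm at most $|A|^2$, and makes the values of every $y$ into $S$-units. Any larger $S$ would serve as well. Let $F$ be the maximal abelian extension of $L^*$ of exponent dividing $n$ that is unramified outside $S$. It is finite, Galois and unramified outside $S$ over $k$. It contains the $n$-th roots of all $S$-units of $L^*$, and every $\ph_0$ factors through $\Gal(F/k)$.

Fix $y$. The group $\Gal(F/k)$ acts on pairs $(\gamma,\tau)$, where $\gamma:\mu_m\to A$ is injective for some $m>1$ and $\tau\in T_y(\bar k)$. A \emph{type} $t$ is an orbit. We fix a representative $(\gamma_t,\tau_t)$, and write $C_t$ for the image of $\gamma_t$ and $L_t=k(\mu_m,\tau_t(\Lambda))$ for the field of definition of the pair.

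A \emph{labelled prime} $x$ is a datum $(\p_x,\chi)$ together with a \emph{label} $\xi_{\p_x}\in T_y(k_{\p_x})$. It inherits $C_x$, $\ph_x$ and $h(x)$ from its datum. A $k$-embedding $\bar k\to\bar k_{\p_x}$ determines a Frobenius $\sigma\in\Gal(F/k)$. It also converts $\chi$ (through the power residue symbol) and the label into a pair $(\gamma,\tau)$ fixed by $\sigma$. The orbit of $(\gamma,\tau)$ is the type of $x$. We call the orbit of $(\sigma,\gamma,\tau)$ the \emph{class} of $x$, and the orbit of $(\sigma,\gamma)$ the \emph{color} of its datum. The classes that arise by labelling a given datum depend only on its color.

Choosing the embedding so that $(\gamma,\tau)=(\gamma_t,\tau_t)$ singles out a prime $\PP_x$ of $L_t$. The map $x\mapsto\PP_x$ is a bijection from the labelled primes of type $t$ to the primes of $L_t$ outside $S$ of degree one over $k$. Classes of type $t$ correspond to Frobenius conjugacy classes in $\Gal(F/L_t)$, so each has positive density. The class of $x$ determines $(\cdot/\PP_x)_m$ on $\OO_{L_t,S}^\times$. It therefore determines the components at $S$ of both $\chi_{\PP_x}$ and $\ph_x$.

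When we restrict some $\tau$ to a subgroup of $Z$, we mean to its preimage in $\Lambda$. Two types $t,t'$ are \emph{unlinked} if
\[
\tau_t\text{ and }\tau_{t'}\text{ are equal and $k$-valued on }[C_t,C_{t'}],
\]
and \emph{linked} otherwise. This does not depend on the representatives. Types with the same group are unlinked. Labelled primes are called linked if their types are.

\subsection{The symbols}
Fix also the $\xi_v$ for $v\in S$, and fix $\ph_0$. For labelled primes with $\p_x\ne\p_{x'}$ put
\[
(x\,|\,x')=\langle\ph_x\cup\ph_{x'},\xi\rangle=(x'\,|\,x),
\]
where $\xi$ has the given components at $S$, $\p_x$ and $\p_{x'}$. By Lemma~\ref{lem:detect} its other components do not matter.

\begin{lem}\label{lem:recip}
Fix $x'$, and let $x$ run over a class of type $t$, with $\p_x\ne\p_{x'}$. If $x$ and $x'$ are unlinked, then $(x\,|\,x')$ is constant. If they are linked, then
\begin{itemize}
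\item[$(*)$] $(x\,|\,x')$ is a constant of modulus one times $\psi(\PP_x)$, where $\psi$ is a Hecke character of $L_t$ of order dividing $n$, unramified outside $S$ and $\p_{x'}$, and ramified at some prime above $\p_{x'}$.
\end{itemize}
Moreover $\langle\ob(\ph_x)+\ph_x\cup\ph_0,\xi\rangle$ depends only on the class of $x$.
\end{lem}

\begin{proof}
Write $L=L_t$, $\gamma=\gamma_t$, $m=|C_t|$, $\PP=\PP_x$ and $\q=\p_{x'}$. Corestriction corresponds to restriction from $\bC_L$ to $\bC_k$. So $\ph_x-\cores(\gamma\chi_\PP)$ is unramified outside $S$, and by \eqref{ideles} it depends only on the class of $x$. By the projection formula and (D2), $(x\,|\,x')$ is therefore a constant times $\langle\gamma\chi_\PP\cup\ph_{x'},\xi\rangle_L$.

Over $L$ we may divide $\xi$ by the global point $\tau_t$. Thus $\xi$ is given by the homomorphisms $\zeta_w=\xi_v/\tau_t:Z\to L_w^\times$ for $w\mid v$, and (D3) applies. The factor at $\PP$ is $1$, because $\zeta_\PP=1$ by the definition of $\PP_x$. At the other places not above $S$ or $\q$ both homomorphisms are unramified. For $w$ above $S$ or $\q$, the map $\chi\mapsto\langle\gamma\chi\cup\ph_{x'},\zeta_w\rangle_w$ is a character of $\Hom(L_w^\times,\mu_m)$. So it is evaluation at some $u_w\in L_w^\times$, independent of $x$. For $w\mid\q$ we may assume $0\le\ord_wu_w<m$.

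Choose $\beta\in L^\times$ with $\ord_w\beta=\ord_wu_w$ for $w\mid\q$ and $\ord_w\beta=0$ for the other $w\nmid S$. Take $\beta=1$ if all these orders vanish. Since $\chi_\PP$ is trivial on principal id\`eles,
\[
\langle\gamma\chi_\PP\cup\ph_{x'},\xi\rangle_L=\prod_{w\mid S}\chi_{\PP,w}(u_w)\prod_{w\mid\q}\chi_{\PP,w}(\beta)=\Big(\frac\beta\PP\Big)_m^{-1}\prod_{w\mid S}\chi_{\PP,w}(u_w/\beta).
\]
The last product is constant on the class. The Hecke character $\psi=(\beta/\cdot)_m^{-1}$ is ramified at $w\mid\q$ exactly when $\ord_wu_w\ne0$. By Lemma~\ref{lem:local}, this happens exactly when $\zeta_w$ is nontrivial on $[C_t,C_{x'}]$. The embeddings of $L$ into $\bar k_\q$ carry $\tau_t$ to all its conjugates. Hence $\psi$ is unramified above $\q$ exactly when every conjugate of $\tau_t$ agrees with the label of $x'$ on $[C_t,C_{x'}]$, that is, when $x$ and $x'$ are unlinked. This proves the first two claims.

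The same computation with $\ph_0$ in place of $\ph_{x'}$, and with no $\q$, shows that $\langle\ph_x\cup\ph_0,\xi\rangle$ is constant. Finally let $g$ generate $C_t$, and let $\lambda\in\Lambda$ represent $z_0=\tilde g^m\in Z$. The class $\ob(\ph_x)$ has the form in (D4), with $\chi$ the composite of $\ph_x$ and $g\mapsto1/m$. So $\langle\ob(\ph_x),\xi\rangle$ is determined by
\[
\ph_x(\xi(z_0))=\sum_{v\in S}\ph_{x,v}(\xi_v(\lambda))+\gamma\Big(\Big(\frac{\tau_t(\lambda)}\PP\Big)_m\Big).
\]
This depends only on the class, because $\tau_t(\lambda)$ is an $S$-unit of $L$.
\end{proof}

From now on $D$ denotes a finite set of labelled primes with distinct $\p_x$. Its \emph{count vector} records the number of its members in each class, modulo $2n$. Put
\[
\ph_D=\ph_0+\sum_{x\in D}\ph_x,\qquad\Psi(D)=\langle\ob(\ph_D),\xi\rangle,\qquad\lk(D)=\prod_{\{x,x'\}\subset D\text{ linked}}(x\,|\,x').
\]

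\begin{prop}\label{prop:char}
We have $\Psi(D)=\Psi(\emptyset)W(D)\lk(D)$, where $W(D)$ depends only on the count vector. The same is true of $h_S(\ph_D)$. If the count vector is zero, then $W(D)=1$ and $h_S(\ph_D)=h_S(\ph_0)$.
\end{prop}

\begin{proof}
By \eqref{quadratic},
\[
\ob(\ph_D)=\ob(\ph_0)+\sum_x\big(\ob(\ph_x)+\ph_x\cup\ph_0\big)+\sum_{\{x,x'\}}\ph_x\cup\ph_{x'}.
\]
An unlinked symbol is constant on classes in each variable separately. Since classes are infinite, it depends only on the two classes. So $W(D)$ is a product of fixed $n$-th roots of unity raised to powers $N_i$, $N_iN_j$ and $\binom{N_i}2$, where $N_i$ is the number of members in the $i$-th class. The claims on $h_S$ hold because the class of $x$ determines $\ph_x|_{k_S^\times}$.
\end{proof}

\section{Averaging over discriminants}\label{sec:average}

Let $\cN(Y)$ be the number of surjections $\ph$ with $\ob(\ph)=0$ and $h(\ph)\le Y$. Put $w_0(x)=1/|\Hom(Z,k_{\p_x}^\times)|$, which depends only on the class of $x$. By \eqref{param} and Lemma~\ref{lem:detect},
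\begin{equation}\label{count}
\cN(Y)=\EE_y\ \EE_{(\xi_v)_{v\in S}}\ \sum_{\ph_0}\ \sum_{\substack{D:\ \ph_D\text{ surjective}\\ h(\ph_D)\le Y}}\Psi(D)\prod_{x\in D}w_0(x).
\end{equation}
The identity remains true if a further condition on $\ph$ is imposed on both sides.

Call $x\in D$ \emph{free} if it is minimal and linked to no member of $D$. Let $U$ be the set of types of the non-free members, let $\cC$ be the set of groups of the free members, and let $I=\sum_{x\in D}C_x$. Every minimal type in $U$ is linked to another type in $U$.

Suppose that $x$ is free with group $C$. For each $x'\in D$, the label of $x$ is $k$-valued on $[C,C_{x'}]$ and agrees there with the label of $x'$. So its restriction $\omega_C$ to $[C,I]$ is $k$-valued, and is the same for all free members with group $C$. We call $(U,\cC,(\omega_C)_{C\in\cC})$ the \emph{pattern} of $D$. There are finitely many patterns. The pattern determines $I$, so together with $\ph_0$ it determines $H(\ph_D)$ by \eqref{Hphi}.

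Fix the pattern of some set $D^*$. Call a labelled prime \emph{allowed} if its group $C$ lies in $\cC$ and its label equals $\omega_C$ on $[C,I]$. Two allowed primes with the same group are linked to the same types among those with group in $I$. Comparing with the free members of $D^*$, we see that allowed primes are unlinked to each other and to the types in $U$. Hence the sets with this pattern are exactly the $D=D_0\sqcup D_1$ such that
\begin{itemize}
\item $D_0$ consists of allowed primes, and every $C\in\cC$ occurs in it;
\item the set of types occurring in $D_1$ is $U$.
\end{itemize}

For each color that has an allowed class above it, select one such class, and call its members \emph{selected}. For $\p\notin S$ and $g\in I$, let $\rho(\p,g)$ be the proportion of $f\in\ph_0(\mathrm{Frob}_\p)+I$ for which $(f,g,|\p|)$ is liftable. It depends on $g$ only through $\langle g\rangle$. Write $\rho(x)=\rho(\p_x,g)$, where $g$ generates $C_x$. This depends only on the class of $x$.

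\begin{prop}\label{prop:pattern}
If the $\ph_D$ with a given pattern are surjective, then that pattern contributes
\begin{equation}\label{pattern}
\Psi(\emptyset)\sum_{\substack{D=D_0\sqcup D_1\\ h(\ph_D)\le Y}}W(D)\lk(D_1)\prod_{x\in D_1}w_0(x)\prod_{x\in D_0}\rho(x)
\end{equation}
to the inner sum in \eqref{count}. Here $D_0$ and $D_1$ are as above, except that $D_0$ consists of selected primes.
\end{prop}

\begin{proof}
Fix $\ph=\ph_D$, and sum over the allowed labels of one member $x$ of $D_0$, with prime $\p$ and group $C$. These are the products of one selected label with the $\zeta\in\Hom(Z,k_\p^\times)$ that are trivial on $[C,I]$. By (D3), the sum replaces $w_0(x)$ by
\[
w_0(x)\sum_{\zeta|_{[C,I]}=1}\langle\ob(\ph),\zeta\rangle_\p=\EE_{\zeta\in\Hom(Z,k_\p^\times)}\ \EE_\nu\ \langle\ob(\ph)+\nu\cup\ph,\zeta\rangle_\p .
\]
Here $\nu$ runs over the unramified homomorphisms $\Gamma_{k_\p}\to I$, and the equality is Lemma~\ref{lem:local}. By \eqref{quadratic} and (D1), the right side is the proportion of $\nu$ with $\ob(\ph+\nu)_\p=0$. By \eqref{tame} it equals $\rho(x)$, whatever the other labels are. Do this for each member of $D_0$ and apply Proposition~\ref{prop:char}.
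\end{proof}

\section{Character sums over linked variables}\label{sec:linked}

This section uses only the following structure, which will occur again in Section~\ref{sec:biquad}. The extension $F/k$ is finite, Galois and unramified outside $S$, and $S$ contains the places dividing $n\infty$. There are finitely many types $t$, each with a field $k\subset L_t\subset F$ and an exponent $\kappa_t\ge1$; the type is minimal if $\kappa_t=1$. Labelled primes of type $t$ are the primes of $L_t$ outside $S$ of degree one over $k$. They are divided into classes by their Frobenius in $\Gal(F/L_t)$, and $h(x)=|\p_x|^{\kappa_t}$. Linking is a symmetric relation on types, and no type is linked to itself. Linked primes carry symmetric symbols satisfying $(*)$.

Let $U$ be a set of types in which every minimal type is linked to another. Let $w(x)$ be a function of the class of $x$. Let $c_\p$ be a class function of $\mathrm{Frob}_\p\in\Gal(F/k)$, with mean value $z$ and with $|c_\p|<|\p|^{1/2}$ for $\p\notin S$. Put
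\begin{equation}\label{series}
\cD(s)=\sum_{D\text{ with set of types }U}\lk(D)\prod_{x\in D}\frac{w(x)}{h(x)^s}\prod_{\substack{\p\notin S\\ \p\ne\p_x\ (x\in D)}}\Big(1+\frac{c_\p}{|\p|^s}\Big).
\end{equation}
By the \emph{counting function} of a series $\sum_je_jh_j^{-s}$ we mean $\sum_{h_j\le Y}e_j$.

\begin{prop}\label{prop:analytic}
{\rm(a)} There are constants $a_j$ such that for every $J$ the counting function of $\cD$ is
\[
Y\sum_{j=0}^Ja_j(\log Y)^{z-j-1}+O_J\big(Y(\log Y)^{\Re z-J-2}\big).
\]
If $U=\emptyset$, then $a_0=\Gamma(z)^{-1}\prod_p\big((1-1/p)^z\prod_{\p\mid p,\,\p\notin S}(1+c_\p/|\p|)\big)$, and the product converges to a nonzero limit.

{\rm(b)} Assume $\mathrm Z(\theta)$, and let $\theta'$ be the largest of $\theta$ and the $1/\kappa_t$ with $\kappa_t>1$. Suppose that $U$ is a disjoint union of $e\ge1$ sets, none containing a linked pair, and put $\sigma_0=1-(1-\theta')/e$. Then $(s-1)^z\cD(s)$ is holomorphic in $\Re s>\sigma_0$, and $\cD(s)\ll_\eps|\Im s|^\eps$ for $\Re s\ge\sigma_0+\eps$ and $|\Im s|\ge1$. If every $L_t$ is $\Q$ and $F/\Q$ is abelian, the hypothesis is needed only for Dirichlet $L$-functions.
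\end{prop}

\begin{proof}
Write $\cD=PR$, where $P(s)=\prod_{\p\notin S}(1+c_\p|\p|^{-s})$ and
\[
R(s)=\sum_D\lk(D)\prod_{x\in D}\frac{w_s(x)}{h(x)^s},\qquad w_s(x)=\frac{w(x)}{1+c_{\p_x}|\p_x|^{-s}}.
\]

(a) The coefficients $f(m)$ of $P$ are multiplicative and bounded by a divisor function $\tau_j$. Chebotarev's theorem gives $\sum_{p\le Y}f(p)\log p=zY+O(Y(\log Y)^{-N})$ for every $N$. Under exactly these hypotheses, the Landau--Selberg--Delange theorem in the form \cite[Theorem~1]{GK} gives the stated expansion and leading coefficient for $P$. This settles the case $U=\emptyset$.

Now expand each $w_s(x)$ as a geometric series. The terms of $R$ are then $r(E)h(E)^{-s}$, where $E$ is a set $D$ together with integers $j_x\ge0$ for $x\in D$, and
\[
r(E)=\lk(D)\prod_xw(x)(-c_{\p_x})^{j_x},\qquad h(E)=\prod_xh(x)|\p_x|^{j_x}.
\]
Put $\LL=\log Y$. Comparison with an Euler product gives
\begin{equation}\label{trivial}
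\sum_{h(E)\le Y}|r(E)|/h(E)\ll\LL^{c}
\end{equation}
for a fixed $c$, even when the set of types is unrestricted. We claim that the counting function $\mathcal R$ of $R$ satisfies
\begin{equation}\label{cancel}
\mathcal R(Y)\ll_NY\LL^{-N}\quad\text{for every }N.
\end{equation}

Call a member $x$ of $E$ \emph{simple} if it is minimal and $j_x=0$. Put $M_0=\exp(\LL^{1/2})$. Consider first the $E$ with no simple member of norm above $M_0$. We insert the factor $(Y/h(E))^{1-1/\log M_0}\ge1$ and bound the sum by an Euler product. The non-simple members give a convergent product, so these $E$ contribute $\ll Y\LL^{O(1)}/M_0$.

Fix a total order on labelled primes that refines the order by norm. In each remaining $E$, let $x$ be the last simple member and $E_1$ the rest. Fix $E_1$ and the class of $x$. Let $E'$ be the part of $E_1$ linked to $x$; it is nonempty by the hypothesis on $U$. By $(*)$, $r(E)$ is $r(E_1)\psi_{E'}(\PP_x)$ times a bounded factor independent of $x$. Outside $S$, the Hecke character $\psi_{E'}$ is ramified above exactly the primes of $k$ that occur in $E'$.

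Apart from $O(\LL)$ exceptions, caused by ties and by the primes of $E_1$, the variable $x$ runs over the members of its class with norm in a subinterval of $(M_0,Y/h(E_1)]$. The exceptions contribute $\ll Y\LL^{c+1}/M_0$ in all. If $\psi_{E'}$ is not bad in the sense of Lemma~\ref{lem:bad}, the sum over the interval is $\ll Y\LL^{-N}/h(E_1)$. By \eqref{trivial} these terms contribute $\ll Y\LL^{c-N}$.

For bad characters we bound the sum over $x$ by $O(Y/h(E_1))$. The $E'$ whose underlying primes have a given product $\mathfrak f$ satisfy $\sum|r(E')|/h(E')\ll|\mathfrak f|^{-3/4}$. Summing over the rest of $E_1$ by \eqref{trivial} and using Lemma~\ref{lem:bad}, we get
\[
\ll Y\LL^c\sum_{\psi\text{ bad}}q(\psi)^{-3/4}\ll Y\LL^{c-N}.
\]
Since $N$ is arbitrary, \eqref{cancel} follows.

Let $\mathcal P$ be the counting function of $P$. That of $\cD$ is
\[
\sum_{h(E)\le\sqrt Y}r(E)\,\mathcal P(Y/h(E))+\sum_{m\le\sqrt Y}f(m)\big(\mathcal R(Y/m)-\mathcal R(\sqrt Y)\big).
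\]
The second sum is $O(Y\LL^{-N})$ for every $N$, by \eqref{cancel}. In the first we insert the expansion of $\mathcal P$, taken so far that its error is acceptable by \eqref{trivial}. This leaves sums
\[
Y\sum_{h(E)\le\sqrt Y}\frac{r(E)}{h(E)}\big(\LL-\log h(E)\big)^{z'},\qquad z'=z-j-1.
\]
By \eqref{cancel}, the tail $\sum_{\log h(E)>u}r(E)/h(E)$ is $O((1+u)^{-N})$ for every $N$. So the series $m_i=\sum_Er(E)h(E)^{-1}(-\log h(E))^i$, ordered by $h$, converge. Taylor's formula and partial summation show that for every $i_0$ the displayed sum is $Y\sum_{i<i_0}\binom{z'}im_i\LL^{z'-i}+O(Y\LL^{\Re z'-i_0})$. This proves (a).

(b) Lemma~\ref{lem:zerofree} with $\psi=1$ gives the assertion for $P$, in $\Re s>\theta$. It remains to continue and bound $R$. Let $\sigma_0<\Re s\le2$; then $w_s(x)=w(x)+O(|\p_x|^{-1/2})$. Split $D=D^1\sqcup\dots\sqcup D^e$ according to the partition of $U$. Use a smooth dyadic partition of unity to localize $h(D^i)\asymp M_i$ for each $i$. Put $M=\prod_iM_i$, and suppose that $M_1$ is the largest.

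Fix $D^2,\dots,D^e$. No two members of $D^1$ are linked. So, by inclusion-exclusion on the types occurring in $D^1$, the series $\sum_{D^1}\lk(D)\prod_{x\in D^1}w_s(x)h(x)^{-u}$ is a bounded linear combination of Euler products. Each minimal type in $D^1$ is linked to a member of $D^2\cup\dots\cup D^e$. By $(*)$, each of its classes is twisted by a character $\psi$ with $1<q(\psi)\ll M$.

Each Euler product is thus the exponential of a bounded linear combination of the series in Lemma~\ref{lem:zerofree}, times a product that converges absolutely in $\Re u>\theta'$. The omitted primes cost a factor $O(M^\eps)$. Hence the series is holomorphic and $\ll(M(2+|\Im u|))^\eps$ in $\Re u\ge\theta'+\eps$. Apply Mellin inversion to the smooth weight on $h(D^1)$, move to $\Re u=\theta'+\eps$, and sum trivially over $D^2,\dots,D^e$. The dyadic piece of $R(s)$ is then
\[
\ll(2+|\Im s|)^\eps M^{1-\Re s+3\eps}M_1^{\theta'-1}\le(2+|\Im s|)^\eps M^{\sigma_0-\Re s+3\eps}.
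\]
Each piece is a finite sum of holomorphic functions, and the sum of the pieces converges locally uniformly in $\Re s>\sigma_0$.
\end{proof}

\section{Asymptotic evaluation of $B_k(X;G)$}\label{sec:eval}

We first check that $b$ is defined and positive. The group $G^n$ is nilpotent, so it is a Galois group over $k$ by Shafarevich's theorem \cite[\S9.6]{NSW}. This gives $n$ linearly disjoint $G$-extensions, and one of them meets $k(\mu_n)$ only in $k$. For it we have $A\times1\subset H(\ph)$. Every triple $(0,g,1)$ is liftable, so $b>0$. Fix a surjection $\ph_1$ with $\ob(\ph_1)=0$ and $b(H(\ph_1))=b$, and choose $S$ to contain its ramified primes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The expansion of $\cN$.} Split both sides of \eqref{count} according to $H=H(\ph)$, and discard the $H$ that belong to no surjection with $\ob(\ph)=0$. The remaining $H$ have $b(H)\le b$.

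Consider a sum \eqref{pattern} belonging to such an $H$. Split it by the count vector, so that $W$ and $h_S$ become constant. Detect the count vector by characters; these have the form $\prod_{x\in D}\lambda(x)$, where $\lambda$ maps classes to $\mu_{2n}$. Remove the condition that every $C\in\cC$ occurs by inclusion-exclusion over $\cC'\subset\cC$. The sum becomes a finite linear combination of counting functions, evaluated at $Y/h_S$, of series \eqref{series} with $w=\lambda w_0$ and
\[
c_\p=\sum_{\substack{x\text{ selected}\\ \p_x=\p,\ C_x\in\cC'}}\lambda(x)\rho(x)/m(x).
\]
Here $m(x)$ is the number of labels of the datum of $x$ that lie in the selected class; it depends only on that class. It appears because in \eqref{pattern} each datum of $D_0$ is counted once, with any one of its selected labels.

The number $c_\p$ depends only on $\mathrm{Frob}_\p$. If $|\p|\equiv1\pmod\ell$, the data at $\p$ with group $C$ correspond to the nonzero $g\in C$. Otherwise there are none, and $\rho(\p,g)=0$. Hence
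\begin{equation}\label{cp}
|c_\p|\le\sum_{C\in\cC'}\ \sum_{0\ne g\in C}\rho(\p,g)<|A|<|\p|^{1/2}.
\end{equation}
By Chebotarev's theorem and \eqref{Hphi}, the inner sum has mean value
\[
b_C=|H|^{-1}\#\{(f,g,u)\text{ liftable}:\ (f,u)\in H,\ 0\ne g\in C\}>0.
\]
Let $\cC_H$ be the set of all $C$ of order $\ell$ with $C\times1\subset H$. By \eqref{bH}, the mean value $z$ of $c_\p$ satisfies
\begin{equation}\label{zbound}
|z|\le\sum_{C\in\cC'}b_C\le\sum_{C\in\cC_H}b_C=b(H)\le b.
\end{equation}
So either $z=b$ or $\Re z<b$. Proposition~\ref{prop:analytic}(a) now gives an expansion of the required shape for $\cN(Y)$.

\emph{A lower bound.} Take $H=H(\ph_1)$. Restrict \eqref{count} to those $\ph$ for which $\ph_0=\ph_1$, every datum has its group in $\cC_H$, and the number of data of each color is divisible by $2n$. These are conditions on $\ph_0$, the pattern and the count vector, so the analysis above still applies. All such $\ph$ have $H(\ph)=H$. By \eqref{zbound}, the patterns with $\cC\ne\cC_H$ contribute $o(Y(\log Y)^{b-1})$.

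Suppose that $\cC=\cC_H$. Given $x,x'\in D$ with groups $C,C'$, choose free members $x_0,x_0'$ with these groups. The pairs $(x,x_0')$, $(x_0',x_0)$ and $(x_0,x')$ are unlinked, so all four labels are equal and $k$-valued on $[C,C']$. Thus $x$ and $x'$ are unlinked. All members are minimal, so $D_1=\emptyset$. There is only one selected class for each color, so the count vector in \eqref{pattern} is zero. Hence $W=1$ and $h_S=h_S(\ph_1)$. Also $\Psi(\emptyset)=1$, since $\ob(\ph_1)=0$. Every term of \eqref{pattern} is therefore nonnegative.

We keep only $y=1$ and the pattern with every $\omega_C$ trivial. The trivial label is then always allowed, so the first inequality in \eqref{cp} is an equality when $\lambda=1$. Up to $o(Y(\log Y)^{b-1})$, our sum is the average over $\lambda$ of the counting functions with $\cC'=\cC_H$. For $\lambda=1$ we have $z=b$ and $a_0>0$. Any other $\lambda$ with $z=b$ equals $1$ wherever $\rho>0$, because classes have positive density, and so gives the same series. It follows that
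\begin{equation}\label{lower}
\cN(Y)\gg Y(\log Y)^{b-1}.
\end{equation}

\emph{From homomorphisms to fields.} With $Y=X^a$, the number $|\Aut A|\,B_k(X;G)$ counts the surjections $\ph$ with $h(\ph)\le Y$ such that $\ob(\alpha\ph)=0$ for some $\alpha\in\Aut A$. For a nonempty $\Omega\subset\Aut A$, this equation holds for all $\alpha\in\Omega$ exactly when $\ph$ lifts to
\[
G_\Omega=\{(f,(g_\alpha))\in A\times G^\Omega:\ g_\alpha\text{ maps to }\alpha f\text{ for all }\alpha\in\Omega\}.
\]
This is a central extension of $A$ of exponent $n$. Any $\alpha\in\Omega$ carries homomorphisms and triples that lift to $G_\Omega$ to ones that lift to $G$, so the invariant $b$ of $G_\Omega$ is at most that of $G$. Inclusion-exclusion over $\Omega$ gives the expansion of $B_k(X;G)$. Since $|\Aut A|\,B_k(X;G)\ge\cN(X^a)$, the bound \eqref{lower} gives $c_{10}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
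The preceding proof writes $\Xi(as)$ as a finite linear combination of series $h_S^{-s}\cD(s)$. Apply Proposition~\ref{prop:analytic}(b), partitioning each $U$ into single types. This gives the continuation to some half-plane $\Re s>a-\delta_0$, with growth $|\Im s|^\eps$ in every smaller half-plane. By Section~\ref{sec:param}, the $m$-th coefficient of $\Xi$ is $O(m^\eps)$. Apply Perron's formula truncated at height $X$, and move the contour to $\Re s=a-\delta'$ with $\delta<\delta'<\delta_0$, keeping a loop around the segment $[a-\delta',a]$. The loop may be taken to be the circle in \eqref{loop} together with both sides of $[a-\delta',a-\delta]$. Everything except the circle contributes $O(X^{a-\delta})$.
\end{proof}

\section{Counting biquadratic fields}\label{sec:biquad}

\begin{proof}[Proof of Theorem~\ref{thm:biquad}]
Put $Y=\sqrt X$. Write a pair of squarefree integers as $d_1=e_1m_1m_3$ and $d_2=e_2m_2m_3$, where $e_i\in\{\pm1,\pm2\}$ and the $m_i$ are odd, positive and pairwise coprime. If $d_1,d_2$ are independent modulo squares, then $\Q(\sqrt{d_1},\sqrt{d_2})$ has discriminant $(h_2m_1m_2m_3)^2$. Here $h_2\in\{1,4,8,16\}$ depends only on the $2$-adic square classes of $d_1,d_2$: its square is the product of the $2$-parts of the three quadratic discriminants. Consider four conditions on Hilbert symbols, each imposed at every place:
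\begin{align*}
&(0)\quad(d_1,d_2)(d_1,-1)(d_2,-1)=1;&&(1)\quad(d_1,d_2)=1;\\
&(2)\quad(d_1,d_2)=(d_1,-1)=1;&&(3)\quad(d_1,d_2)=(d_1,-1)=(d_2,-1)=1.
\end{align*}
By the classical criteria \cite[\S3]{GW}, the field admits a $Q_8$-extension exactly when (0) holds. It admits a $D_4$-extension exactly when one of $(d_1,d_2)$, $(d_1,d_1d_2)$, $(d_2,d_1d_2)$ is trivial at every place. Let $N_i^\pm$ count the independent pairs satisfying $(i)$ whose field has the given sign and has discriminant at most $X$. Each field arises from six pairs, so symmetry and inclusion-exclusion give
\begin{equation}\label{incl}
B^\pm(X;Q_8)=\tfrac16N_0^\pm,\qquad B^\pm(X;D_4)=\tfrac12N_1^\pm-\tfrac12N_2^\pm+\tfrac16N_3^\pm .
\end{equation}

\emph{The expansion.} At $p\mid m_i$, with $\{i,j,l\}=\{1,2,3\}$, the condition is $(u_im_jm_l/p)=1$. Here $(u_1,u_2,u_3)$ is $(-e_2,-e_1,-e_1e_2)$ in case (0), and $(e_2,e_1,-e_1e_2)$ otherwise. In addition $p\equiv1\pmod4$ is required for $p\mid m_1m_3$ in case (2), and for $p\mid m_1m_2m_3$ in case (3). As in \cite{GW}, the conditions on Legendre symbols are detected by
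\[
2^{-\omega(m_1m_2m_3)}\sum_{m_i=m_i'm_i''}\ \prod_{i=1}^3\Big(\frac{u_im_jm_l}{m_i'}\Big),
\]
where $\omega$ counts prime factors. By quadratic reciprocity, the product is $\prod_{i\ne j}(m_j''/m_i')$ times a function of the $e_i$ and of the six variables modulo $8$.

This is the setting of Section~\ref{sec:linked}, with $k=L_t=\Q$, $F=\Q(\mu_8)$, $n=2$ and $S=\{2,\infty\}$. There is one minimal type for each variable. The variable $m_i'$ is linked to $m_j''$ for $i\ne j$, so the linking graph is a hexagon.

Fix $e_1,e_2,h_2$ and the set of variables exceeding $1$; these determine whether $d_1,d_2$ are independent. Let $U_0$ consist of the variables in that set that are linked to no other member of it, and let $U$ consist of the rest. Expand all functions of residues in Dirichlet characters modulo $8$, including the conditions at $2$ and $\infty$. Use inclusion-exclusion to remove the condition that the variables in $U_0$ exceed $1$. We obtain series \eqref{series} in which $c_p$ is a sum of at most $|U_0|\le3$ terms $\frac12\chi(p)$, each perhaps restricted to $p\equiv1\pmod4$. Each term has mean $0$, $\frac14$ or $\frac12$, and $|c_p|\le\frac32<\sqrt3$. Proposition~\ref{prop:analytic}(a) gives the expansion in powers of $(\log X)^{1/4}$. The hexagon is bipartite, so part (b) applies with $e=2$. As in the proof of Theorem~\ref{thm:power}, this gives \eqref{loop} with $\delta_0=(1-\theta)/4$.

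\emph{The first terms.} We now ignore terms of size $O(Y(\log Y)^{-1/2})$, and so all series with $z\le\frac12$. If $U\ne\emptyset$, it contains an edge of the hexagon. Then $U_0$ lies in the opposite edge and has at most one element. So only $U=\emptyset$ and $|U_0|\ge2$ matter. Up to ignored terms, each count is therefore $\Sigma'+\Sigma''+\Sigma^\circ$. Here $\Sigma'$ is the part with every $m_i''=1$, $\Sigma''$ is the part with every $m_i'=1$, and $\Sigma^\circ$ is the part with exactly one $m_i>1$. In $\Sigma'$ and $\Sigma''$ we may drop the independence condition, since dependent pairs have at most one $m_i>1$.

The part $\Sigma^\circ$ is an actual count of pairs, in which every $p\mid m_i$ has $(u_i/p)=1$. It can be ignored unless $u_i$ is a square and $m_i$ carries no restriction modulo $4$. In case (0) this would put $\sqrt{-1}$ in the field, which the real place forbids. In the other cases $i=1,2$ give dependent pairs. There remain only the pairs $(d,-d)$ in case (1), which always satisfy the condition. They have $h_2=4$ for odd $d$ and $h_2=16$ for even $d$. So they contribute $2\cdot\frac4{\pi^2}(\frac14+\frac1{16})Y=\frac5{2\pi^2}Y$ to $N_1^-$.

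The part $\Sigma''$ is the sum of $2^{-\omega(m_1m_2m_3)}$ over the pairs satisfying the conditions at $2$ and $\infty$ and the restrictions modulo $4$. The product formula for Hilbert symbols gives $\Sigma'=\Sigma''$. Detect the residues of $m_1m_3$ and $m_2m_3$ modulo $8$ by characters $\chi_1,\chi_2$. When a residue is confined to $\{1,5\}$, only $1$ and $(2/\cdot)$ are needed. The variables $m_1,m_2,m_3$ are twisted by $\chi_1,\chi_2,\chi_1\chi_2$, and in each case a nontrivial pair gives $z\le\frac12$. Thus the $\nu$ possible pairs of residues are equally weighted.

For fixed signs of $d_1,d_2$, these residues and $|e_1|,|e_2|$ determine the $2$-adic square classes, and conversely. The table lists the number of pairs of $2$-adic square classes that satisfy the condition at $2$, for each value of $h_2$. It also lists $\mu=\nu^{-1}\sum1/h_2$ over those pairs, the numbers $s_\pm$ of permitted sign pairs, and the untwisted $c_p$ with its mean $z$.
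\[
\begin{array}{c|cccc|cc|cc|cc}
&h_2=1&4&8&16&\nu&\mu&s_+&s_-&c_p&z\\ \hline
(0)&4&0&12&12&16&25/64&1&0&3/2&3/2\\
(1)&4&8&12&12&16&33/64&1&2&3/2&3/2\\
(2)&4&4&8&4&8&25/32&1&1&(2+\chi_4(p))/2&1\\
(3)&4&0&6&0&4&19/16&1&0&(3+3\chi_4(p))/4&3/4
\end{array}
\]
By Proposition~\ref{prop:analytic}(a), up to ignored terms,
\[
\Sigma'+\Sigma''=2s_\pm\mu\,\frac{2^{-z}\Pi}{\Gamma(z)}\,Y(\log Y)^{z-1}=s_\pm\mu\,\frac{4^{1-z}\Pi}{\Gamma(z)}\sqrt X(\log X)^{z-1},
\]
where $\Pi=\Pi_1,\Pi_1,\Pi_2,\Pi_3$ in the four cases. Substituting in \eqref{incl} gives the three formulas.

Finally, the factor of $\Pi_2$ at $p$, multiplied by $(1-\chi_4(p)/p)^{1/2}$, is at least $1-9/(4p^2)$. Since $L(1,\chi_4)=\pi/4$, we get $\Pi_2\ge\sqrt{\pi/4}\,\big(1-\frac94(\frac{\pi^2}8-1)\big)>0.4$. Hence $25\Pi_2/64>5/(4\pi^2)$.
\end{proof}

\section{Lemmas on character sums}\label{sec:lemmas}

In the setting of Section~\ref{sec:linked}, fix a class and view it as a set $\mathcal K$ of primes of $L=L_t$. Let $\psi$ denote a primitive Hecke character of $L$ of order dividing $n$. Let $q(\psi)$ be the product of the norms of the primes $\p\notin S$ of $k$ above which $\psi$ ramifies. The conductor of $\psi$ has norm $\ll q(\psi)^{[L:k]}$, and there are $O(Q^2)$ characters with $q(\psi)\le Q$.

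By Artin's induction theorem, the indicator function of a conjugacy class of $\Gal(F/L)$ is a linear combination of characters induced from linear characters $\eta$ of subgroups $\Gal(F/L')$. So a sum of $\psi$ over $\mathcal K$ is a fixed linear combination of sums of the Hecke characters
\begin{equation}\label{induced}
\eta\cdot(\psi\circ N_{L'/L})
\end{equation}
over primes of the fields $L'$. This holds up to bounded terms at the primes above $S$ and the primes of degree greater than one over $\Q$. If $q(\psi)>1$, the characters \eqref{induced} are ramified outside $S$, hence nontrivial.

\begin{lem}\label{lem:bad}
Fix $N\ge1$, and put $\LL=\log Y$. Call $\psi$ \emph{bad} if $1<q(\psi)\le Y$ and
\[
\Big|\sum_{\PP\in\mathcal K,\ |\PP|\le M}\psi(\PP)\Big|>M\LL^{-N}\quad\text{for some }M\in[\exp(\LL^{1/2}),Y].
\]
Then $\sum_{\psi\text{ bad}}q(\psi)^{-3/4}\ll\LL^{-N}$. The implied constant is not effective.
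\end{lem}

\begin{proof}
We use two classical estimates for a nonprincipal ray class character $\chi$ modulo $\mathfrak m$ of a fixed number field. The Siegel--Walfisz theorem \cite{Go} gives $\sum_{|\PP|\le M}\chi(\PP)\ll_jM(\log M)^{-j}$ when $|\mathfrak m|\le(\log M)^j$. Landau's bound \cite{La} gives $\sum_{|\mathfrak a|\le V}\chi(\mathfrak a)\ll|\mathfrak m|^{O(1)}V^{1-\delta}$ for some $\delta>0$.

We may take $Y$ large. By the first estimate, applied to \eqref{induced}, every bad $\psi$ has $q(\psi)>\LL^{16N+12}$. By the second estimate and duality,
\[
\sum_{q(\psi)\le Q}\Big|\sum_{|\mathfrak a|\le V}e_{\mathfrak a}\psi(\mathfrak a)\Big|^2\le\max_\psi\sum_{\psi'}\Big|\sum_{|\mathfrak a|\le V}\psi(\mathfrak a)\overline{\psi'(\mathfrak a)}\Big|\cdot\sum_{\mathfrak a}|e_{\mathfrak a}|^2\ll V\sum_{\mathfrak a}|e_{\mathfrak a}|^2
\]
for $V\ge Q^{c}$, with $c$ a suitable constant.

Cover the range of $M$ by a geometric progression of ratio $1+\LL^{-N-1}$, which has $O(\LL^{N+2})$ terms. For each bad $\psi$ the sum exceeds $\frac12M\LL^{-N}$ at some term $M$. Fix $M$ and $2\le Q\le Y$, and let $j$ be the least integer with $M^j\ge Q^c$. Then $j\le1+c\LL^{-1/2}\log Q$. Apply the last display to the $j$-th power of the sum over primes, for which $\sum|e_{\mathfrak a}|^2\le j!\,([L:\Q]M)^j$. The number of $\psi$ with $q(\psi)\le Q$ whose sum at $M$ exceeds $\frac12M\LL^{-N}$ is therefore
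\[
\ll\big(4[L:\Q]\,j\LL^{2N}\big)^j\le\LL^{(2N+1)j}\le\LL^{2N+1}Q^{1/2}.
\]
So there are $O(\LL^{3N+3}Q^{1/2})$ bad characters with $q(\psi)\le Q$. Summing dyadically over $Q\ge\LL^{16N+12}$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:zerofree}
Assume $\mathrm Z(\theta)$. If $q(\psi)>1$, then $\sum_{\PP\in\mathcal K}\psi(\PP)|\PP|^{-s}$ continues holomorphically to $\Re s>\theta$. In $\Re s\ge\theta+\eps$ its absolute value is at most
\[
\eps'\log\big(q(\psi)(2+|\Im s|)\big)+O_{\eps,\eps'}(1)
\]
for every $\eps'>0$. For $\psi=1$, the series plus $d\log(s-1)$ continues in the same way, where $d$ is the density of $\mathcal K$, and the series obeys the same bound for $|\Im s|\ge1$. If $L=\Q$ and $F/\Q$ is abelian, only Dirichlet $L$-functions are involved.
\end{lem}

\begin{proof}
Up to a series that converges absolutely in $\Re s>\frac12$, uniformly in $\psi$, our series is a fixed linear combination of the functions $\log L(s,\chi)$ with $\chi$ as in \eqref{induced}. In the abelian case over $\Q$ we expand the indicator of $\mathcal K$ in Dirichlet characters instead. The hypothesis gives the continuation. The convexity bound and the Borel--Carath\'eodory theorem give $\log L(s,\chi)\ll\log(q(\psi)(2+|\Im s|))$ in $\Re s\ge\theta+\eps/2$, away from a possible pole. As in Littlewood's argument \cite[\S14.2]{Ti}, the three circles theorem lowers the exponent of this logarithm below $1$ in $\Re s\ge\theta+\eps$.
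\end{proof}

\section*{Appendix: Lifts of projective Galois representations}

A biquadratic field $K$ defines a projective representation $\Gamma_\Q\to PGL_2(\CC)$ with image $V_4$. The \emph{index} of a lift to $GL_2(\CC)$ is the number of scalars in its image, and $\iota(K)$ is the least index of a lift. Gaudet and Wong ask whether $\iota$ is bounded, and how many fields have $\iota(K)=m$ \cite[Questions~3 and~5(b)]{GW}. Their main theorem concerns $m=2$.

\begin{thm}
The number $\iota(K)$ is always one of $2,4,8,\dots$. For each such $m$ there is $c_m>0$ with
\[
\#\{K\text{ biquadratic}:\ \disc K\le X,\ \iota(K)=m\}\sim c_m\sqrt X(\log X)^{2-3/m}.
\]
In particular $\iota$ is unbounded.
\end{thm}

\begin{proof}
The preimage of $V_4$ is $\CC^\times Q_8$. The image of a lift contains the commutator $-1$, and is the direct product of a $2$-group and a group of scalars of odd order. Projecting to the first factor gives another lift. This proves the first claim.

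Let $m\ge2$ be a power of $2$. Then $\iota(K)\le m$ exactly when the representation lifts to one of the finitely many groups $G\subset\CC^\times Q_8$ that map onto $V_4$ with kernel $\mu_m$. We bound $b$ for such a $G$. If $V_4\times1\not\subset H$, then $b(H)\le1$. Otherwise $b(H)$ is the sum, over the three $g\ne0$, of the mean over primes $p$ of the proportion of $f$ for which $[\tilde f,\tilde g]=\tilde g^{p-1}$ can be solved.

If $p\equiv1\pmod m$, then $\tilde g^{p-1}$ is a sign independent of the lift $\tilde g$, and the proportion is $\frac12$. These primes have density $2/m$, so $b\le3(1-1/m)$. If $p\not\equiv1\pmod m$ and $G=\mu_mQ_8$, then $\tilde g^{p-1}$ takes both values $\pm1$ as the lift varies, and the proportion is $1$. So $b=3-3/m$ for this group.

Now apply inclusion-exclusion with fibre products, as in Section~\ref{sec:eval}, together with \eqref{lower} for $\mu_mQ_8$. The number of fields with $\iota(K)\le m$ is asymptotic to $c_m\sqrt X(\log X)^{2-3/m}$ with $c_m>0$. The number with $\iota(K)\le m/2$ is of smaller order.
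\end{proof}

\end{document}
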